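\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx,float}
\theoremstyle{plain}
\newtheorem*{MT}{Main Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\rt}{\rtimes}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Case}[1]{\subsubsection*{\underline{Case #1}}}
\newcommand{\head}{\hline \text{Case}&X&\text{Condition}&\text{RDPs}&\Aut_X^0&\dim&h^0\\ \hline\hline}

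\title[RDP del Pezzo surfaces with vector fields in characteristic 2]{RDP del Pezzo surfaces with global vector fields in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify del Pezzo surfaces with at worst rational double points that carry a non-zero global vector field, over an algebraically closed field of characteristic $2$. For each of them we determine the identity component of the automorphism scheme. This settles the one characteristic left open by Martin and Stadlmayr. The space of vector fields has dimension $0$, $2$ or $7$ in degree $1$, and dimension $0$, $2$, $3$, $4$ or $7$ in degree $2$. In these two degrees, a non-zero vector field forces the automorphism scheme to be non-reduced.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{RDP del Pezzo surface} over an algebraically closed field $k$ is a normal projective surface $X$ with at worst rational double points and with $-K_X$ ample. Its \emph{degree} is $d=K_X^2$. These surfaces are the anticanonical models of weak del Pezzo surfaces, and $X$ and its minimal resolution $\widetilde X$ determine each other.

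The automorphisms of $X$ form a group scheme $\Aut_X$ with Lie algebra $H^0(X,T_X)$ \cite{MO}, and $\Aut^0_{\widetilde X}$ is a closed subgroup scheme of $\Aut_X^0$. In positive characteristic the inclusion can be strict, because infinitesimal automorphisms may move the singular points. So the surfaces $X$ with vector fields form a larger class than those for which $\widetilde X$ has vector fields.

Martin and Stadlmayr \cite{MS1} classified the surfaces $\widetilde X$ with vector fields in all characteristics; in characteristic $0$, see also Cheltsov and Prokhorov \cite{CP}. In \cite{MS2}, they extended the classification to the surfaces $X$ in characteristic different from $2$. Characteristic $2$ was left out because of the number of cases: there, vector fields already fail to lift at a point of type $A_1$. The missing automorphism schemes are also the reason why characteristic $2$ is excluded in \cite{St}.

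We treat this case in all degrees. Rather than going through the configurations of singularities, we study the equations of $X$ modulo squares. This gathers the surfaces into a small number of families.

\begin{MT}
Let $X$ be an RDP del Pezzo surface over an algebraically closed field of characteristic $2$. Then $h^0(X,T_X)\neq0$ if and only if $X$ is isomorphic to a surface in Tables \ref{T1}--\ref{T5}. Every surface in these tables is an RDP del Pezzo surface, and $\Aut_X^0$ and $h^0(X,T_X)$ are as stated.
\end{MT}

In the tables, parameters range over $k$, subject to the condition in column 3. Column 4 records the singularities of a general member in Artin's notation \cite{Ar}. It is included for orientation and is not part of the theorem. The last two columns give $\dim\Aut_X^0$ and $h^0(X,T_X)$, so they agree exactly when $\Aut_X$ is smooth. Column 5 uses the following notation.
\begin{itemize}
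\item $N.H$ is an extension of $H$ by $N$, and $H_1\cdot H_2$ is a group scheme with subgroups $H_1,H_2$ for which multiplication from $H_1\times H_2$ is an isomorphism of schemes.
\item $N_n=\al_2^n\rt\mu_2$, and $U_n$ is a smooth connected unipotent group of dimension $n$.
\item $S(D)$ is the identity component of the stabilizer in $\PGL_2$ of an effective divisor $D$ on $\PP^1$. We specify $D$ by its multiplicities.
\item An equation number refers to the defining equations of the group.
\end{itemize}
In every case, the action on $X$ is described in Section \ref{S4}. The tables immediately give the following.

\begin{Corollary}
In characteristic $2$, the values of $h^0(X,T_X)$ on RDP del Pezzo surfaces of degree $1$, $2$, $3$ and $4$ are, respectively,
\[
\{0,2,7\},\qquad\{0,2,3,4,7\},\qquad\{0,1,2,4\},\qquad\{0,2,3,4,6\}.
\]
If $d\le2$, then $\Aut_X$ is reduced if and only if $h^0(X,T_X)=0$.
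\end{Corollary}

In degree $1$, the answer can be stated without equations.

\begin{Corollary}\label{C2}
Let $X$ be an RDP del Pezzo surface of degree $1$ in characteristic $2$, and let $E$ be the generic member of $|-K_X|$, with the base point as origin.
\begin{enumerate}
\item If $E$ is an ordinary elliptic curve, then $h^0(X,T_X)$ is $2$ if $E$ has a rational point of order $2$, and $0$ otherwise.
\item If $E$ is a supersingular elliptic curve, then $h^0(X,T_X)$ is $2$ if $X$ has a singularity that is not of type $A_n$, and $0$ otherwise.
\item If $E$ is quasi-elliptic, then $h^0(X,T_X)=7$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
Our case distinctions come from work on smooth surfaces in characteristic $2$. We use the branch curve as Dolgachev and Martin do \cite{DM}, and the canonical point of a cubic and the Kronecker form of a pencil of quadrics as Dolgachev and Duncan do \cite{DD1,DD2}. The surfaces 1e--1g and 2j--2m, with their abstract automorphism groups, are known from Ito \cite{It} and Kawakami and Nagaoka \cite{KN}. The cubics 3i--3k appear in \cite{KK}. They are $q$-bic surfaces, whose automorphism schemes were studied by Cheng \cite{Ch}.
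\end{Remark}

\begin{table}[H]
\resizebox{\textwidth}{!}{$\begin{array}{|c|l|l|c|c|c|c|}\head
\text{1a}&y^2+sxy=x^3+at^2x^2+P(s,t)x&P\text{ not a square}&4A_1&\al_2\rt\mu_2&0&2\\ \hline
\text{1b}&y^2+sxy=x^3+at^2x^2+(bs^2t^2+ct^4+es^4)x&ab\ne0&2A_3&\al_4\rt\mu_2&0&2\\
&&a=0\ne b&2A_3+A_1&\al_4\rt\mu_4&0&2\\
&&b=0\ne ac&A_7&\al_8\rt\mu_2&0&2\\
&&a=b=0\ne c&A_7+A_1&\al_8\rt\mu_4&0&2\\
&&b=c=0\ne ae&D_8^3&\Ga\rt\mu_2&1&2\\ \hline
\text{1c}&y^2+s^2ty=x^3+(as^4+bt^4)x+cs^6+et^6&c\ne0&D_4^0&\al_2\rt\mu_2&0&2\\
&&c=0\ne(a,e)&D_4^0+A_1&\al_2\rt\mu_4&0&2\\
&&a=c=e=0\ne b&D_5^0+A_2&\al_2\rt\mu_8&0&2\\
&&a=b=c=e=0&E_6^0+A_2&\al_2\rt\Gm&1&2\\ \hline
\text{1d}&y^2+s^3y=x^3+(at^4+bs^2t^2)x+ct^6+es^2t^4&c\ne0&D_4^0&\al_2\rt\mu_2&0&2\\
&&c=0\ne ab&D_6^1&\al_4\rt\mu_2&0&2\\
&&a=c=0\ne b&D_7^1&\al_8\rt\mu_2&0&2\\
&&b=c=0\ne a&E_7^2&\al_8\rt\mu_4&0&2\\
&&a=b=c=0\ne e&E_8^3&\Ga\rt\mu_4&1&2\\ \hline
\text{1e}&y^2=x^3+(s^3t+as^2t^2+bt^4)x+cst^5&c\ne0&8A_1&\al_2^6.\mu_2&0&7\\
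&&c=0\ne b&D_4^0+4A_1&\al_2^6.\mu_4&0&7\\
&&b=c=0\ne a&D_6^0+2A_1&\al_2^6.\mu_8&0&7\\
&&a=b=c=0&E_7^0+A_1&\al_2^6.\Gm&1&7\\ \hline
\text{1f}&y^2=x^3+as^2t^2x+s^3t^3&&2D_4^0&\eqref{G1f}&1&7\\ \hline
\text{1g}&y^2=x^3+as^2t^2x+s^5t&a\ne0&D_8^0&\eqref{G1g}&1&7\\
&&a=0&E_8^0&\eqref{G1g}&2&7\\ \hline
\end{array}$}
\caption{Degree $1$, in $\PP(1,1,2,3)$ with coordinates $s,t,x,y$}\label{T1}
\end{table}

\begin{table}[H]
\resizebox{\textwidth}{!}{$\begin{array}{|c|l|l|c|c|c|c|}\head
\text{2a}&w^2+qw=qh,\quad Q=V(q)\text{ a smooth conic}&h|_Q\text{ not a square}&4A_1&S(2,2,2)&0&3\\
&&\dv h|_Q=(2,2)&2A_3&S(4,4)&1&3\\
&&\dv h|_Q=(4)&A_7&\eqref{G2a}&1&3\\ \hline
\text{2b}&w^2+xyw=xz^3+a_3x^3z+a_4x^4&(a_4,b_4)\ne0&3A_1&\al_2\rt\mu_2&0&2\\
&\qquad\qquad\qquad+b_2y^2z^2+b_4y^4&a_4=b_4=0\ne(a_3,b_2)&A_3+2A_1&\al_2\rt\mu_4&0&2\\
&&a_3=a_4=b_2=b_4=0&A_5+A_2&\al_2\rt\Gm&1&2\\ \hline
\text{2c}&w^2+xyw=x^3z+a_2x^2z^2&b_2\ne0,\ (a_2,c)\ne0&3A_1&\al_2\rt\mu_2&0&2\\
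&\qquad\qquad\qquad+b_2y^2z^2+b_4y^4+cz^4&a_2=c=0\ne b_2&D_5^1+A_1&\al_2\rt\mu_4&0&2\\
&&b_2=0\ne c&A_3+A_1&\al_4\rt\mu_2&0&2\\
&&b_2=c=0\ne b_4&D_6^2&\Ga\rt\mu_2&1&2\\ \hline
\text{2d}&w^2+xyw=a_2x^2z^2+b_2y^2z^2+b_4y^4+cz^4&a_2b_2\ne0&5A_1&\al_2^2\rt\mu_2^2&0&4\\
&&b_2=0\ne a_2c&A_3+3A_1&(\al_2\times\al_4)\rt\mu_2^2&0&4\\
&&a_2=b_2=0\ne c&2A_3+A_1&\al_4^2\rt(\Gm\times\mu_2)&1&4\\
&&b_2=c=0\ne a_2b_4&D_6^2+A_1&(\al_2\times\Ga)\rt\mu_2^2&1&4\\ \hline
\text{2e}&w^2+x^2w=f_4(y,z)&\dv f_4=(1,1,1,1)&D_4^0&\al_2^2\rt\mu_4&0&3\\
&&\dv f_4=(2,1,1)&D_5^0&\al_2^2\rt\mu_8&0&3\\
&&\dv f_4=(3,1)&E_6^0&\al_2^2\rt\Gm&1&3\\ \hline
\text{2f}&w^2+x^2w=xyz(y+z)+by^2z^2&&3A_1&\al_2^2&0&2\\ \hline
\text{2g}&w^2+x^2w=xy^2z+by^2z^2&b\ne0&D_4^0+A_1&\eqref{G2g}&0&4\\
&&b=0&D_5^0+A_1&\eqref{G2g}&1&4\\ \hline
\text{2h}&w^2+x^2w=xy^3+y^2z^2&&D_6^1&\eqref{G2h}&1&4\\
\text{2i}&w^2+x^2w=xy^3+z^4&&E_7^2&\eqref{G2i}&2&4\\ \hline
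\text{2j}&w^2=xyz(x+y+z)&&7A_1&N_6&0&7\\
\text{2k}&w^2=xyz(x+y)&&D_4^0+3A_1&N_6.H_1,\ \eqref{G2k}&1&7\\
\text{2l}&w^2=x^2yz+xy^3&&D_6^0+A_1&N_6.H_2,\ \eqref{G2k}&2&7\\
\text{2m}&w^2=x^3z+xy^3&&E_7^0&N_6.H_3,\ \eqref{G2k}&3&7\\ \hline
\end{array}$}
\caption{Degree $2$, in $\PP(1,1,1,2)$ with coordinates $x,y,z,w$}\label{T2}
\end{table}

\begin{table}[H]
\resizebox{\textwidth}{!}{$\begin{array}{|c|l|l|c|c|c|c|}\head
\text{3a}&w^3+w(ax^2+by^2+cz^2)=xyz+z^3&(a,b)\ne0&2A_1&\mu_2&0&1\\
&&a=b=0&2A_2&\Gm&1&1\\ \hline
\text{3b}&w^3+w(ax^2+by^2+cz^2)=xyz&ab\ne0&3A_1&\mu_2^2&0&2\\
&&b=c=0\ne a&2A_2+A_1&\Gm\times\mu_2&1&2\\
&&a=b=c=0&3A_2&\Gm^2&2&2\\ \hline
\text{3c}&w^2x+wy^2=xyz+yz^2+c_2xz^2&&2A_1&\al_2&0&1\\
\text{3d}&w^2x+wy^2=xyz+x^2z+c_2xz^2&&A_3&\mu_2&0&1\\ \hline
\text{3e}&w^2x+wy^2=xyz+c_2xz^2&c_2\ne0&A_3+A_1&\al_2\cdot\mu_4&0&2\\
&&c_2=0&A_4+A_1&\al_2\rt\Gm&1&2\\ \hline
\text{3f}&w^2x+wx^2=xyz+y^2z&&A_3&\al_4&0&1\\
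\text{3g}&w^2x+wx^2=xyz+y^3&&A_5&\Ga.\al_2&1&2\\ \hline
\text{3h}&w^2x=xyz+f_3(y,z)&\dv f_3=(1,1,1)&4A_1&N_3&0&4\\
&&\dv f_3=(2,1)&A_3+2A_1&N_3.(\al_2\rt\Gm)&1&4\\
&&\dv f_3=(3)&A_5+A_1&N_3.(\Ga\rt\Gm)&2&4\\ \hline
\text{3i}&w^2x=y^3+z^3&&D_4^0&N_3.(\al_2^2\rt\Gm)&1&4\\
\text{3j}&w^2x=y^2z+x^2y&&D_5^0&N_3.(\al_4\rt(\Ga\rt\Gm))&2&4\\
\text{3k}&w^2x=y^3+x^2z&&E_6^0&N_3.(U_2\rt\Gm)&3&4\\ \hline
\text{3l}&wx^2=xyz+y^3+z^3&&D_4^1&\mu_2^2&0&2\\
\text{3m}&wx^2=xyz+xz^2+y^2z&&D_5^1&\Ga\cdot\mu_4&1&2\\
\text{3n}&wx^2=xyz+xz^2+y^3&&E_6^1&U_2&2&2\\ \hline
\end{array}$}
\caption{Degree $3$, in $\PP^3$}\label{T3}
\end{table}

\begin{table}[H]
\resizebox{\textwidth}{!}{$\begin{array}{|c|l|l|c|c|c|c|}\head
\text{4a}&\text{blow-up of }\PP^2\text{ in a divisor }Z&Z=(2,2,1)&2A_1&\al_2\rt\mu_2&0&2\\
&\text{on a smooth conic}&Z=(3,2)&A_2+A_1&\al_2\rt\Gm&1&2\\
&&Z=(4,1)&A_3&\al_4\rt\Gm&1&2\\
&&Z=(5)&A_4&\Ga\rt\Gm&2&2\\ \hline
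\text{4b}&uv=z^2,\quad xy=P(u,v,z),&\dv P=(1,1,1,1)&2A_1&\al_2\cdot\al_2\cdot\Gm&1&3\\
&\dv P\text{ taken on the conic }uv=z^2&\dv P=(2,1,1)&3A_1&\al_2\cdot\al_2\cdot(\Gm\times\mu_2)&1&4\\
&&\dv P=(3,1)&A_2+2A_1&\al_2\cdot\al_2\cdot\Gm^2&2&4\\ \hline
\text{4c}&uv=x^2+ev^2,\quad uz+xy=z^2&e=1&A_3&\eqref{G4c}&1&3\\
&&e=0&A_3+A_1&\eqref{G4c}&2&4\\ \hline
\text{4d}&uv=x^2+v^2,\quad uz+xy=y^2&&D_4^1&U_2\rt\mu_2^2&2&4\\
\text{4e}&uv=x^2,\quad uz+xy=y^2+v^2&&D_5^1&U_3\cdot\mu_4&3&4\\ \hline
\text{4f}&uv=xy,\quad w^2=uv&&4A_1&N_4.\Gm^2&2&6\\
\text{4g}&uv=x^2,\quad w^2=xy&&A_3+2A_1&N_4.(\Gm.S(2))&3&6\\
\text{4h}&uy+vx=x^2,\quad w^2=uv&&D_4^0&N_4.(S(2)\times_{\Gm}S(2))&3&6\\
\text{4i}&uv=x^2,\quad w^2=uy+vx&&D_5^0&N_4.H_4,\ \eqref{G4i}&4&6\\ \hline
\end{array}$}
\caption{Degree $4$, in $\PP^4$}\label{T4}
\end{table}

\begin{table}[H]
\resizebox{\textwidth}{!}{$\begin{array}{|c|l|l|c|c|c|c|}\head
\mathbb F_2&\text{blow-up of the quadric cone in a divisor }Z&Z=\emptyset&A_1&\Ga^3\cdot(L\times\PGL_2)&7&8\\
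7A_{\phantom{1}}\!\!\!\!\phantom{}\kern-1.1em\phantom{7A}&&&&&&\\[-2.6ex]
7B&\text{on a smooth plane section}&Z=(1)&A_1&\Ga^2\cdot(L\times S(1))&5&6\\
6B&&Z=(1,1)&A_1&\Ga\cdot(L\times\Gm)&3&4\\
6D&&Z=(2)&2A_1&\Ga\cdot(L\times S(2))&4&6\\
5A&&Z=(1,1,1)&A_1&L&1&2\\
5B&&Z=(2,1)&2A_1&L\times L&2&4\\
5D&&Z=(3)&A_2+A_1&L\times S(3)&3&4\\ \hline
6C&\text{blow-up of }\PP^1\times\PP^1\text{ in }Z\subset\text{diagonal}&Z=(2)&A_1&S(2)\times_{L}S(2)&3&4\\
6F&\PP(1,2,3)&&A_2+A_1&\eqref{G6}&5&6\\
5E&\text{blow-up of }\PP^2\text{ in }Z\subset\text{smooth conic}&Z=(4)&A_3&\Aut_Z&3&4\\ \hline
\multicolumn{7}{|c|}{\PP^1\times\PP^1,\ 9A,\ 8A,\ 7A,\ 6A,\ 6E,\ 5C,\ 5F:\quad\Aut_X^0=\Aut^0_{\widetilde X}\text{ is listed in \cite[Tables 1, 2]{MS1}}}\\ \hline
\end{array}$}
\caption{Degree at least $5$. Cases are named after $\widetilde X$ as in \cite{MS1}, and $L=\al_2\rt\Gm$.}\label{T5}
\end{table}

\section{Generalities}

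From now on, $k$ has characteristic $2$ and $G=\Aut_X^0$.

\subsection{Equations of RDP del Pezzo surfaces}

We use the following facts from \cite{HW}; see also \cite[Theorem 2.15]{BT}.

\begin{Lemma}\label{Lmodel}
The anticanonical ring presents an RDP del Pezzo surface of degree $1$, $2$, $3$ or $4$ as, respectively, a Weierstra{\ss} sextic in $\PP(1,1,2,3)$, a quartic $w^2+qw=f$ in $\PP(1,1,1,2)$, a cubic in $\PP^3$, or an intersection of two quadrics in $\PP^4$. Conversely, a surface of one of these forms with isolated singularities is an RDP del Pezzo surface or a cone over an elliptic curve.
\end{Lemma}

Since $\omega_X$ is canonically linearized, $\Aut_X$ is the group scheme of graded substitutions that preserve the ideal of $X$, modulo $\Gm$. An elliptic cone of degree $d$ is not unirational, and its automorphism group contains $\Ga^d\rt\Gm$. Every surface in Tables \ref{T1}--\ref{T4} has $\dim G\le d$ or is a purely inseparable cover of a rational surface. So, for the existence part of the Main Theorem, it suffices to see that the singularities are isolated.

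\subsection{Blow-ups and inseparable covers}

By Blanchard's Lemma \cite[Theorem 7.2.1]{Br}, a birational morphism $X\to Y$ of normal projective varieties induces a closed immersion $\Aut_X^0\subseteq\Aut_Y^0$. The next lemma extends the description of blow-ups of points used in \cite{MS1}.

\begin{Lemma}\label{Lblow}
Let $\pi\colon X\to Y$ be the blow-up of a finite curvilinear subscheme $Z$ in the smooth locus of a normal projective Gorenstein surface. Then $\Aut_X^0$ is the identity component of the stabilizer of $Z$ in $\Aut_Y$.
\end{Lemma}

\begin{proof}
Blowing up commutes with flat base change, so the stabilizer acts on $X$. Conversely, locally $I_Z=(x,y^n)$, and $X$ is a hypersurface in $Y\times\PP^1$. Adjunction gives $\omega_X^{-1}\otimes\pi^*\omega_Y=I_Z\mathcal O_X$. The direct image of this sheaf is $I_Z$, as $I_Z$ is integrally closed. This description is canonical and compatible with base change from $k$, so $\Aut_X^0$ preserves $Z$.
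\end{proof}

\begin{Lemma}\label{Linsep}
Let $Y$ be a normal Gorenstein surface, $\mathcal L$ a line bundle, and $f\in H^0(Y,\mathcal L^2)$. If $df$ has isolated zeros on the smooth locus, then the vector fields annihilated by $df$ form a space isomorphic to $H^0(Y,\omega_Y^{-1}\otimes\mathcal L^{-2})$.
\end{Lemma}

\begin{proof}
Outside a finite set, $df\colon T_Y\to\mathcal L^2$ is a surjection of vector bundles with kernel $\omega_Y^{-1}\otimes\mathcal L^{-2}$. Sections of reflexive sheaves extend across finite sets.
\end{proof}

\section{Strategy of proof}

In each degree $d\le4$, we first separate the equations by a simple invariant, which $G$ has to preserve. We then discard the surfaces without vector fields, bring the others into normal form, and find $G$ by comparing coefficients.

\subsection{Infinitesimal substitutions}

Let $R$ be a local Artinian $k$-algebra with residue field $k$ and maximal ideal $\mathfrak m$. A connected subgroup scheme of an algebraic group is determined by its $R$-points that reduce to the identity. Therefore, \emph{when computing $G$, we consider only substitutions that are the identity modulo $\mathfrak m$}. Images of group schemes are taken in the flat topology, so we may adjoin square roots to $R$ when computing an image. Vector fields correspond to $R=k[\epsilon]/(\epsilon^2)$, and then we write a linear substitution as $1+\epsilon A$. Composite substitutions are listed in the order in which they are applied to the equation.

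Two remarks will be used throughout. First, if $\la\in1+\mathfrak m$ and $m$ is odd, then $\la^{2^nm}=1$ is equivalent to $\la^{2^n}=1$. Second, an additive endomorphism of $\Ga^n$ with invertible differential is surjective on $k^n$ and bijective on $\mathfrak m^{\oplus n}$. For instance, $\ga+a\ga^2=0$ forces $\ga=0$ for $\ga\in\mathfrak m$. Eliminating variables by such equations does not change the infinitesimal points. It may replace a factor $\Ga$ by a connected \'etale covering group, which is again $\Ga$.

The second remark applies to equations $cw^2+bw=f$, where $b$ is a monomial. The substitution $w\mapsto w+r$ adds $cr^2+br$ to $f$. Call $f$ \emph{reduced} if none of its monomials is divisible by $b$.

\begin{Lemma}\label{Lred}
Over $k$, there is an $r$ such that $f+cr^2+br$ is reduced. If $f$ has coefficients in $R$ and is reduced modulo $\mathfrak m$, there is a unique such $r$ with coefficients in $\mathfrak m$. The same holds with $r^4$ in place of $r^2$.
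\end{Lemma}

\begin{proof}
Send $r$ to the sum of the terms of $cr^2+br$ that are divisible by $b$, divided by $b$. This map is additive, and its differential is the identity.
\end{proof}

So, for reduced $f$, an infinitesimal substitution $g$ fixing $b$ and $c$ lifts to $X$ if and only if the reduction of $gf$ is $f$, and the lift is then unique.

\subsection{Stabilizers of binary forms}

A form is \emph{even} if it involves only squares of monomials. Over $k$, this means that it is a square. A binary form $f(s,t)$ of even degree can be written uniquely as $f=f_0+stf'$ with $f_0$ and $f'$ even. \emph{A prime on a form always has this meaning.} Since $g(st)\equiv\det(g)st$ modulo even forms, we have
\begin{equation}\label{prime}
(gf)'=\det(g)\,g(f'),\qquad Af=f'\cdot A(st).
\end{equation}
Moreover, $A(st)=0$ if and only if $A$ is scalar.

\begin{Lemma}\label{Lbin}
\begin{enumerate}
\item An infinitesimal element of $\PGL_2$ lies in $S(D)$ if and only if it moves each point of multiplicity $2^nm$, with $m$ odd, by an $\ep$ with $\ep^{2^n}=0$.
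\item The infinitesimal stabilizer in $\GL_2$ of a cubic with distinct roots is trivial. That of $s^2t$ consists of the maps $(s,t)\mapsto(\mu s+\nu t,\mu^{-2}t)$ with $\nu^2=0$. That of $s^3$ consists of the maps $(s,t)\mapsto(s,\mu t+\nu s)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $(t+\ep)^{2^nm}=t^{2^nm}$ if and only if $\ep^{2^n}=0$. This gives (1), and also the first claim of (2), as $\mu_3$ is \'etale. The other claims follow by expanding $g(s^2t)$ and $g(s^3)$.
\end{proof}

In particular, $S(D)$ is trivial if $D$ has three points of odd multiplicity, and $S(2,2,2)$ is the Frobenius kernel of $\PGL_2$. Further,
\begin{gather*}
S(2,1,1)=\mu_2,\quad S(2,2,1)=\al_2\rt\mu_2,\quad S(1,1)=S(3,1)=\Gm,\quad S(4,1)=\al_4\rt\Gm,\\
S(2,1)=S(3,2)=\al_2\rt\Gm,\quad S(1)=S(3)=S(5)=\Ga\rt\Gm.
\end{gather*}

Finally, up to a scalar, an infinitesimal substitution of $x,y,z$ that preserves the double line $x^2=0$ is uniquely a composite of
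\begin{enumerate}
\item[(I)] $x\mapsto x+\ell(y,z)$ with $\ell^2=0$,
\item[(II)] $(y,z)\mapsto(y+\be x,z+\ga x)$,
\item[(III)] a linear substitution $g_0$ of $y,z$.
\end{enumerate}
Write a binary cubic as $f_3=y^2m_1+z^2m_2$ with $m_1,m_2$ linear, and put $\partial f_3=m_1(\be,\ga)y^2+m_2(\be,\ga)z^2$. Then (II) acts by
\begin{equation}\label{transl}
f_3\mapsto f_3+x\,\partial f_3+x^2(\be^2m_1+\ga^2m_2)+x^3f_3(\be,\ga).
\end{equation}

\section{Proof of Main Theorem: Classification}\label{S4}

\subsection{Degree 1}

Write $X$ as $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$, where $a_i(s,t)$ has degree $i$. After rescaling by $\Gm$, an automorphism is given by $g\in\GL_2$ and a substitution $(x,y)\mapsto(x+\rho,y+lx+r)$ such that
\begin{equation}\label{W}
\begin{gathered}
ga_1=a_1,\qquad ga_2=a_2+\rho+l^2+a_1l,\qquad ga_3=a_3+a_1\rho,\\
ga_4=a_4+\rho^2+a_3l+a_1(r+\rho l),\qquad ga_6=a_6+\rho^3+a_2\rho^2+a_4\rho+r^2+(a_3+a_1\rho)r.
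\end{gathered}
\end{equation}
The right-hand sides also describe the changes of Weierstra{\ss} equation. If the discriminant is non-zero, then $X$ has isolated singularities, because Weierstra{\ss} cubics are reduced.

\Case{$a_1\ne0$}
We may take $a_1=s$ and $a_3=\theta t^3$. A vector field has $As=0$ and $At=m$ for a linear form $m$. By \eqref{prime}, its remaining equations are
\[
sma_2'=\rho+sl,\qquad\theta t^2m=s\rho,\qquad sma_4'=a_3l+sr,\qquad sma_6'=a_4\rho+a_3r.
\]
The first two show that $s^2\mid\theta m$. If $\theta\ne0$, then $m=0$ and the field vanishes. If $\theta=0$, then $\rho=0$, the forms $l,r$ are determined by $m$, and the only condition is $ma_6'=0$. Thus $h^0=2$ if $\theta=0$ and $a_6$ is a square, and $h^0=0$ otherwise.

When $h^0=2$, we use $r$ and $l$ to arrange $a_6=0$ and $a_2=at^2$. Put $P=a_4$. The discriminant is $s^4P^2$, and $X$ is not normal if $P=0$. For $g(s,t)=(s,\be t+\ga s)$, the equations \eqref{W} give $\rho=0$, $r^2=0$ and $gP+P=sr$. The equation for $a_2$ determines $l$, and is solvable if and only if $a(\be^2+1)=0$. So $G$ is given by
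\[
a(\be^2+1)=0,\qquad gP\equiv P\bmod s,\qquad (gP)^2=P^2.
\]
If $P'\neq0$, the stabilizer of $P$ among these $g$ is \'etale by \eqref{prime}. The last equation then says that $g$ is killed by Frobenius, that is, $\be^2=1$ and $\ga^2=0$. This implies the other two equations and gives case 1a. If $P=bs^2t^2+ct^4+es^4$, the equations become
\[
a(\be^2+1)=b(\be^4+1)=c(\be^4+1)=b^2\ga^4+c^2\ga^8=0.
\]
For $a=b=c=0$, the surface is a cone. Otherwise, this is case 1b.

\Case{$a_1=0$, $a_3\ne0$}
We arrange $a_2=0$. Then $\rho=l^2$, and \eqref{W} becomes
\begin{equation}\label{W0}
ga_3=a_3,\qquad ga_4=a_4+l^4+a_3l,\qquad ga_6=a_6+a_4l^2+l^6+r^2+a_3r.
\end{equation}
The discriminant is $a_3^4$. A vector field is an $A$ with $Aa_3=0$ such that $a_3$ divides $a_4'A(st)$ and $a_6'A(st)$. By Lemma \ref{Lbin}, there is none if $a_3$ has distinct roots. If $a_3=s^2t$ or $s^3$, then $A(st)=tm$ or $sm$, respectively, for an arbitrary linear form $m$. The condition is that $s^2$ divides $ma_4'$ and $ma_6'$. Since $a_4'$ and $a_6'$ are squares, $h^0=2$ if $s$ divides both, and $h^0=0$ otherwise. When $h^0=2$, reducing $a_4$ and $a_6$ by Lemma \ref{Lred} gives the equations 1c and 1d.

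In case 1c, we have $g(s,t)=(\mu s+\nu t,\mu^{-2}t)$ with $\nu^2=0$. The forms $ga_4$ and $ga_6$ are reduced, so $l=r=0$, and the conditions are
\[
a(\mu^4+1)=b(\mu^8+1)=c(\mu^6+1)=e(\mu^{12}+1)=0.
\]

In case 1d, we have $g(s,t)=(s,\be t+\ga s)$. Comparing coefficients in \eqref{W0} gives $l=\la s$ with $\la^4+\la=a\ga^4+b\ga^2$, and $r=r_0s^3+(c\be^2\ga^4+b\la^2)st^2$ with $r_0$ uniquely determined. What remains is
\begin{gather*}
a(\be^4+1)=b(\be^2+1)=c(\be^6+1)=0,\\
e(\be^4+1)+c\be^4\ga^2+c^2\be^4\ga^8+a\la^2+b^2\la^4=0.
\end{gather*}
Up to a unit, $\la$ is $\ga^2$ if $b\ne0$, and $\ga^4$ if $b=0\ne a$. It vanishes if $a=b=0$. In the five lines of case 1d, the last equation therefore becomes $\ga^2=0$, $\ga^4=0$, $\ga^8=0$, $\ga^8=0$ and $\be^4=1$, respectively. If all four parameters vanish, $X$ is a cone.

\Case{$a_1=a_3=0$}
Again $a_2=0$, and \eqref{W0} holds. The singular points are given by $x^2=a_4$ and $a_4'x+a_6'=0$. They are isolated if and only if $(a_4',a_6')\ne0$. So a vector field has $A$ scalar and $l,r$ arbitrary, and $h^0=7$. Write $g(s,t)=(\al s+\ep t,\ga s+\be t)$ and $\de=\det g$. The image $\bar G$ of $G$ in $\GL_2$ consists of those $g$ for which there is an $l$ with
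\[
ga_4=a_4+l^4,\qquad \de\,g(a_6')=a_6'+a_4'l^2.
\]

Suppose that $a_4'\ne0$. We may take $a_4'=s^2$, and then $a_6=cst^5$ and $a_4=s^3t+as^2t^2+bt^4+es^4$. The substitution $t\mapsto t+\ga s$, with $l^2=c\ga^4s^2$, adds $\ga+a\ga^2+b\ga^4+c^2\ga^8$ to $e$, so we may take $e=0$. The kernel of $G\to\bar G$ is $\{l^2=r^2=0\}=\al_2^6$. For $g\in\bar G$, the equations for $a_4'$ and $a_6'$ are
\[
\ep^2=0,\qquad\de\al^2=1,\qquad c(\de\be^4+1)=0,\qquad l^2=\de c\ga^4s^2.
\]
The coefficient of $s^4$ in $ga_4$ gives $u+au^2+bu^4+c^2u^8=0$ for $u=\ga/\al$. Hence $\ga=0$ and $\be=\al^{-3}$. The coefficients of $s^2t^2$ and $t^4$ give $\ep=a(\al+\al^{-3})$ and $b(\be^4+1)=0$. So $\bar G$ is the subgroup of $\Gm$ defined by
\[
a(\al^8+1)=b(\al^{12}+1)=c(\al^{14}+1)=0.
\]
This is case 1e.

Suppose that $a_4'=0$. We may take $a_6=s^3t^3$ or $s^5t$, and $a_4=as^2t^2$. These are cases 1f and 1g. The kernel of $G\to\bar G$ is $\{l^4=0,\ r^2=a_4l^2\}=\al_2^4.\al_4^2$. The group $\bar G$ is defined by $a(\de^2+1)=0$ and $\de\,g(a_6')=a_6'$. So $G=(\al_2^4.\al_4^2).\bar G$, where, respectively,
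\begin{align}
\bar G&=\{\ep^2=\ga^2=0,\ \de=1\},\label{G1f}\\
\bar G&=\{\ep^4=0,\ \de\al^4=1,\ a(\al^8+1)=0\}.\label{G1g}
\end{align}

\begin{proof}[Proof of Corollary \ref{C2}]
The three cases above are the three cases of the corollary. If $a_1=s$ and $a_3=\theta t^3$, set $s=1$. The point of order $2$ has $x=\theta t^3$ and $y^2=x^3+a_2x^2+a_4x+a_6$. The right-hand side has degree $9$ if $\theta\neq0$, so it is a square if and only if $\theta=0$ and $a_6$ is a square.

Now let $a_1=a_2=0$ and $a_3\ne0$, and set $t=1$. A rational double point is not of type $A_n$ if and only if the quadratic part of its equation is a square, that is, all mixed second derivatives vanish. So there is such a point over $s=0$ if and only if $a_3$, $\partial_sa_3$, $\partial_sa_4$ and $\partial_sa_6$ vanish at $s=0$. This is the condition for $h^0=2$ found above.
\end{proof}

\subsection{Degree 2}

Write $X$ as $w^2+qw=f$ and put $Q=V(q)$. If $q\neq0$, all singular points lie over $Q$. An automorphism is then given by $g\in\GL_3$, modulo scalars, and $w\mapsto\la(w+r)$, where
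\[
gq=\la q,\qquad \la^{-2}gf=f+r^2+qr.
\]
In particular, the vector fields are the $A\in\mathfrak{pgl}_3$ for which $q$ divides $Aq$ and $Af$.

\Case{$Q$ smooth}
Take $q=y^2+xz$ and parametrize $Q$ by $(s^2,st,t^2)$. Its stabilizer is $\PGL_2$, and $g\in\GL_2$ has $\la=\det(g)^2$. By \eqref{prime}, $h^0=3$ if $f|_Q$ is a square, and $h^0=0$ otherwise. In the first case, we may take $f=qh$. The singular points are given by $q=w=h=0$, so $X$ is normal if and only if $h|_Q\ne0$.

Put $\eta=\la^{-1}gh+h$. The condition on $g$ is that $q(\eta+r)=r^2$ has a solution. A solution satisfies $(r|_Q)^2=0$, so $r=r_0+aq$ with $r_0^2=0$, and then $\eta=r_0+(a^2+a)q$. Conversely, every $\eta$ of this form gives a solution. Thus $G$ is defined by
\[
(gh)^2=\det(g)^4h^2\quad\text{on }Q.
\]
If $h|_Q$ is not a square, the subgroup of $\PGL_2$ with $gh=\det(g)^2h$ is \'etale by \eqref{prime}, so $G$ is the Frobenius kernel. If $h|_Q$ is a multiple of $s^2t^2$, then $G=S(4,4)$. If $h|_Q=s^4$, then
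\begin{equation}\label{G2a}
G=\{(s,t)\mapsto(s+\ep t,\ga s+\be t)\ :\ \ep^8=0,\ (\be+\ep\ga)^4=1\}.
\end{equation}
This is case 2a.

\Case{$q=xy$}
Here $g$ is the substitution $z\mapsto z+\de x+\ep y$ followed by $(x,y)\mapsto(\al x,\be y)$. For the vector field with these parameters, $Af$ restricts to $f(x,0,z)'(\al xz+\de x^2)$ on $y=0$, and similarly on $x=0$. So $h^0$ is twice the number of components of $Q$ on which $f$ is a square. Assume that $x=0$ is one of them, and that $f$ is reduced:
\[
f=cz^4+a_1xz^3+a_2x^2z^2+a_3x^3z+a_4x^4+b_2y^2z^2+b_4y^4.
\]
By the Jacobian criterion, $X$ fails to be normal exactly when $y\mid f$, or when $a_1=0$ and $x\mid f$.

The scaling multiplies the coefficient of $x^iy^jz^{4-i-j}$ by $\al^{i-2}\be^{j-2}$. Reduction replaces a term $xy\cdot m$ by $m^2$ and deletes $x^2y^2$. So the substitution for $z$, followed by reduction, fixes $a_1$ and acts by
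\begin{equation}\label{lines}
\begin{gathered}
c\mapsto c+a_1^2\ep^2,\qquad a_2\mapsto a_2+a_1\de,\qquad a_3\mapsto a_3+a_1\de^2,\qquad b_2\mapsto b_2+a_1^2\ep^4,\\
a_4\mapsto a_4+a_3\de+a_2\de^2+a_1\de^3+c\de^4+\ep^2(a_3+a_1\de^2)^2,\qquad b_4\mapsto b_4+b_2\ep^2+c\ep^4+a_1^2\ep^6.
\end{gathered}
\end{equation}

If $a_1\ne0$, we arrange $a_1=1$ and $c=a_2=0$. Then $G$ is given by $\de=\ep^2=0$, $\al=\be^{-2}$ and
\[
a_3(\be^4+1)=b_2(\be^4+1)=a_4(\be^6+1)=b_4(\be^6+1)=0.
\]
This is case 2b.

Let $a_1=0$. By \eqref{lines}, we may take $b_4=0$ unless $b_2=c=0$, in which case $b_4\ne0$ by normality. If $a_3\neq0$, we arrange $a_3=1$ and $a_4=0$. Then $\al=\be^2$, the equation $\de+a_2\de^2+c\de^4=\ep^2$ determines $\de$, and what remains is
\[
b_2\ep^2+c\ep^4=a_2(\be^2+1)=b_2(\be^4+1)=b_4(\be^2+1)=c(\be^6+1)=0.
\]
This is case 2c.

If $a_1=a_3=0$, then $(a_2,b_2,c)\ne0$, as $X$ is not a cone. Exchanging $x$ and $y$ beforehand, we may assume that $a_2\ne0$ or $a_2=b_2=0$. We can then arrange $a_4=0$, and $G$ is given by
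\begin{gather*}
a_2\de^2+c\de^4=b_2\ep^2+c\ep^4=0,\\
a_2(\be^2+1)=b_2(\al^2+1)=b_4(\al^2+\be^2)=c(\al^2\be^2+1)=0.
\end{gather*}
This is case 2d.

\Case{$q=x^2$}
A reduced $f$ has the form $f_4(y,z)+xf_3(y,z)$. The singular points lie over $x=f_3=f_4'=0$, so $X$ is normal if and only if $(f_3,f_4')\ne0$. We decompose $g$ into (I), (II), (III). The equations for a vector field $(\ell,\be,\ga,A_0)$ are
\begin{equation}\label{dbl}
f_4'A_0(yz)=\ell f_3,\qquad f_4'\cdot(\be z+\ga y)=A_0f_3.
\end{equation}

Suppose that $f_4'\ne0$, say $f_4'=y^2$. Since (II) adds $y^2(\be z+\ga y)$ to $f_3$, we may take $f_3=z^2n$ with $n$ linear. Then \eqref{dbl} says that $\be=\ga=0$, $A_0n=0$, $A_0(yz)=\ka z^2$ and $\ell n=\ka y^2$ for some $\ka\in k$. Let $n\ne0$. If $\ka\neq0$, then $n$ is a multiple of $y$, so $A_0y=0$ and $y\mid A_0(yz)$, which is absurd. So $\ka=0$, and the field vanishes. Hence there are vector fields only if $f_3=0$.

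For $f_3=0$, step (I) fixes the equation, step (II) must be trivial, and $g_0f_4=f_4$. If $f_4$ has distinct roots, then $g_0$ is a scalar in $\mu_4$. Otherwise, we may take $f_4=y^3z+yz^3$ or $y^3z$. Then $g_0$ is diagonal by Lemma \ref{Lbin}, and the stabilizer is $\mu_8$ or $\Gm$. This is case 2e.

Now suppose that $f_4=ay^4+by^2z^2+cz^4$, so that $f_3\ne0$. Step (I) adds $\ell f_3$ to $f_4$. The later steps cannot make a non-even $f_4$ even, so $\ell f_3$ must be even. By \eqref{transl}, step (II) followed by reduction fixes $f_3$ and adds to $f_4$ the form
\[
(\partial f_3+b\ga^2y^2+b\be^2z^2)^2+(\be^2m_1+\ga^2m_2)^4.
\]
Here $b^2$ is not affected by (I). Finally, $g_0$ must fix $f_3$, so it is given by Lemma \ref{Lbin}.
\begin{enumerate}
\item Let $f_3=yz(y+z)$. Then $\ell=0$ and $g_0=1$. Step (II) adds $\ga^2+b^2\ga^4+\ga^8$ to $a$, and $\be^2+b^2\be^4+\be^8$ to $c$. So we may take $a=c=0$, and $G=\{\be^2=\ga^2=0\}$. This is case 2f.
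\item Let $f_3=y^2z$. Then $\ell=\la z$ and $g_0(y,z)=(\mu y+\nu z,\mu^{-2}z)$. Step (I) adds $\la$ to $b$. Step (II) adds $\ga^2+b^2\ga^4$ to $a$, and $b^2\be^4+\be^8$ to $c$. So we may take $a=c=0$. This is case 2g, with
\begin{equation}\label{G2g}
G=\{\la=b(\mu^2+1),\ \la^2=\nu^2=\ga^2=b^2\be^4+\be^8=0\}.
\end{equation}
\item Let $f_3=y^3$. Then $\ell=\la y$ and $g_0(y,z)=(y,\mu z+\nu y)$. Step (I) adds $\la$ to $a$. Step (II) adds $\be^2+\be^8+b^2\ga^4$ to $a$, and $b^2\be^4$ to $c$. As $X$ is not a cone, $(b,c)\ne0$, and we may take $f_4=y^2z^2$ or $z^4$. These are cases 2h and 2i, with, respectively,
\begin{align}
G&=\{\la=\be^2+\ga^4+\nu^2,\ \la^2=\be^4=0,\ \mu^2=1\},\label{G2h}\\
G&=\{\la=\be^2+\be^8+\nu^4,\ \la^2=0,\ \mu^4=1\}.\label{G2i}
\end{align}
\end{enumerate}

\Case{$q=0$}
The kernel of $G\to\PGL_3$ is $N_6=\{w\mapsto\la w+r:\la^2=1,\ r^2=0\}$. A vector field satisfies $Af=0$, so $A$ is scalar by Lemma \ref{Linsep}. Thus $h^0=7$.

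Modulo even forms, $f=(x^2,y^2,z^2)\,M\,(yz,xz,xy)^T$ for a unique matrix $M$. A substitution with transposed matrix $h$ replaces $M$ by $\det(h)h^{(2)}Mh^{-1}$, where $h^{(2)}$ is obtained by squaring the entries. Up to a scalar, this is the rule for a change of basis for a semilinear endomorphism. By the Fitting decomposition and Lang's theorem, we may take $M$ to be the direct sum of an identity matrix and a nilpotent Jordan matrix. If $M$ has rank at most $1$, then $f$ is divisible by a square and $X$ is not normal. This leaves
\[
M=I_3,\qquad E_{11}+E_{22},\qquad E_{11}+E_{23},\qquad E_{12}+E_{23},
\]
where $E_{ij}$ are the matrix units. These are cases 2j--2m, and in each of them the partial derivatives of $f$ are coprime.

The image of $G$ in $\PGL_3$ is the connected stabilizer of the line $kM$. Each of its elements has a unique representative with $h^{(2)}M=Mh$. Comparing entries, we find the trivial group for $M=I_3$, and otherwise
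\begin{equation}\label{G2k}
H_1=\left\{\left(\begin{smallmatrix}1&0&0\\0&1&0\\ \ep_1&\ep_2&\la\end{smallmatrix}\right):\ep_i^2=0\right\},\quad
H_2=\left\{\left(\begin{smallmatrix}1&0&0\\ \ep&\la&b\\ \ep^2&0&\la^2\end{smallmatrix}\right):\ep^4=0\right\},\quad
H_3=\left\{\left(\begin{smallmatrix}\la&b&c\\0&\la^2&b^2\\0&0&\la^4\end{smallmatrix}\right)\right\}.
\end{equation}

\subsection{Degree 3}

Let $X=V(F)$, and let $V$ be the space of linear forms. Since $\mu_3$ is \'etale, we may assume that infinitesimal automorphisms fix $F$. Cubic forms modulo those of the shape $\sum x_i^2l_i$, with $l_i\in V$, form the representation $\Lambda^3V$.

If the class of $F$ in $\Lambda^3V$ is non-zero, write it as $x\wedge y\wedge z$. Otherwise, $F=\sum x_i^2l_i$. If the $l_i$ span $V$, then $AF=\sum x_i^2Al_i$ vanishes only for $A=0$. If they span at most a plane in $V$, then $X$ is singular along a line. So we may assume that they span $\langle x,y,z\rangle$. In both situations, $G$ preserves $\langle x,y,z\rangle$, and
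\[
F=e_0w^3+w^2l+wm^2+f,
\]
where $l,m,f$ are forms in $x,y,z$. The monomial $xyz$ occurs in $f$ unless $e_0=m=0$. An automorphism consists of $g\in\GL_3$ and $w\mapsto\la w+r(x,y,z)$. If $e_0=0$, then $(l,m)\ne0$, since $X$ is not a cone, and we may take $(l,m)$ to be $(x,y)$, $(x,x)$, $(x,0)$ or $(0,x)$.

\Case{$e_0\ne0$}
We may take $e_0=1$ and $l=0$. Then $\la=1$, $r=0$, and $g$ fixes $f$ and $m^2$. As $xyz$ occurs in $f$ in every coordinate system, the curve $V(f)$ has at worst nodes. In particular, $X$ has isolated singularities. The standard normal forms of smooth and nodal plane cubics give $f=x_1x_2x_3+\sum e_ix_i^3$ with $e_1e_2e_3\ne1$.

Write $Ax_i=\sum A_{ij}x_j$. The equation $Af=0$ says that $\operatorname{tr}A=0$, $e_iA_{ii}=0$, and $A_{ki}=e_iA_{ij}$ for distinct $i,j,k$. Iterating the last equation shows that $A$ is diagonal. So the connected stabilizer of $f$ has the same Lie algebra as its diagonal subtorus, and therefore equals it. This torus is non-trivial only for $f=xyz+z^3$ and $f=xyz$, up to scaling and order of the variables. It consists of the matrices $\operatorname{diag}(\mu,\mu^{-1},1)$, respectively of the diagonal matrices of determinant $1$. Taking the stabilizer of $m^2$ gives cases 3a and 3b.

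\Case{$(l,m)=(x,y)$}
We reduce $f$ with respect to $y^2$ and remove the term $x^2y$ by a substitution $z\mapsto z+\de x$. This gives
\[
f=xyz+byz^2+c_0x^3+c_1x^2z+c_2xz^2+c_3z^3.
\]
Singular points satisfy $y=z(x+bz)=0$ and $w^2=\partial_xf$, so they are isolated. A vector field has $Ax=0$, $Ay=\be y+\ell$ and $Az=\ga y+n$, with $\ell,n\in\langle x,z\rangle$, and the condition is $y^2\mid Af$. Explicitly,
\[
n=\be z+c_1\ga x,\qquad b\be=c_3\ga,\qquad \ell z(x+bz)=n(c_1x^2+c_3z^2).
\]
The last equation can be solved for $\ell$ if and only if $c_1\ga=0$ and $(c_1b^2+c_3)\be=0$. If $c_3\ne0$, these conditions force $\be=\ga=0$. If $c_3=0$, they say $b\be=c_1\ga=0$. So we may assume $c_3=bc_1=0$.

An element of $G$ is a composite of
\[
y\mapsto y+\ell_1x+\ell_2z\ \ (\ell_i^2=0),\qquad z\mapsto z+\de x+\ga y,\qquad(w,x,y,z)\mapsto(\be^{-2}w,\be^4x,\be y,\be^{-5}z),
\]
and a reduction. The coefficient of $z^3$ gives $b\ell_2=0$. Put $\tilde c_1=c_1+\ell_1$ and $\tilde c_2=c_2+\ell_2+b\ell_1$. The coefficients of $yz^2$, $x^2z$, $xz^2$ and $x^2y$ give
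\[
b(\be^9+1)=0,\qquad\be^3\tilde c_1=c_1,\qquad\tilde c_2=\be^6c_2,\qquad\de+b\de^2=\tilde c_1\ga.
\]
The second step and the reduction add $\tilde c_1\de+\tilde c_2\de^2+(\ga+\tilde c_2\ga^2+b^2\ga^4)^2$ to $c_0$. Over $k$, we use this to arrange $c_0=0$, and then this expression has to vanish on $G$.
\begin{enumerate}
\item If $b=1$ and $c_1=0$, then $\be=1$, $\ell_1=\ell_2=\de=0$ and $\ga^2=0$. This is case 3c.
\item If $b=0$ and $c_1=1$, then $\ga=\de=\ell_2=0$, $\be^2=1$ and $\ell_1=\be+1$. This is case 3d.
\item If $b=c_1=0$, then $\ell_1=\de=\ga^2=0$, $\ell_2=c_2(\be^6+1)$ and $c_2(\be^4+1)=0$. This is case 3e.
\end{enumerate}

In the three remaining cases, write $f=f_3+xf_2+x^2f_1+f_0x^3$, with $f_i$ a form of degree $i$ in $y,z$. As $X$ is irreducible, $f_3\ne0$.

\Case{$(l,m)=(x,x)$}
We take $f$ reduced, with $f_2'=1$. Singular points lie over $x=f_3=0$ and satisfy $w^2=f_2$, so they are isolated. An automorphism has $\la=1$ and $gx=x$. So $g$ is a composite of (II) and (III), with $g_0f_3=f_3$ and $\det g_0=1$. By \eqref{transl}, step (II) followed by reduction adds
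\[
\partial f_3+(\be z+\ga y+\be^2m_1+\ga^2m_2)^2
\]
to $f_2$. If $f_3$ has distinct roots, then $g_0=1$ and this expression is \'etale in $(\be,\ga)$, so $G$ is trivial. Otherwise, we may take $f_3=y^2z$ or $y^3$, and use (II) to arrange $f_2=yz$.

For $f_3=y^2z$, we have $g_0(y,z)=(y+\nu z,z)$ with $\nu^2=0$, and $f_2$ is preserved if and only if $\ga=0$ and $\nu=\be^2+\be^4$. Thus $G=\{\be^4=0\}$. For $f_3=y^3$, we have $g_0(y,z)=(y,z+\nu y)$, and the conditions are $\be^2=0$ and $\nu=\be+\ga^2$. These are cases 3f and 3g.

\Case{$(l,m)=(x,0)$}
Here $X$ is normal if and only if $\partial_yf$ and $\partial_zf$ are coprime. A vector field has $Ax=0$ and $Af=0$, so $Ay=Az=0$, while $Aw$ is arbitrary. Thus $h^0=4$.

Now normalize $gx=x$ and allow $F$ to be rescaled. The kernel of $G\to\PGL_3$ is $N_3$. The image consists of the composites of (II) and (III) that preserve $(f_3,f_2',f_1)$ up to a common scalar. Step (II) fixes $f_3$ and $f_2'$, and adds $f_2'\cdot(\be z+\ga y)+\be^2m_1+\ga^2m_2$ to $f_1$.

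If $f_2'\ne0$, we may take $f=xyz+f_3$. Then $\be=\ga=0$ and $g_0f_3=\det(g_0)f_3$, so the image is isomorphic to $S(\dv f_3)$. This is case 3h. If $f_2'=0$, then (II) and normality leave the following three forms, which are cases 3i--3k.
\begin{enumerate}
\item For $f=y^3+z^3$, we get $\be^2=\ga^2=0$, and $g_0$ is scalar.
\item For $f=y^2z+x^2y$, we get $\be^4=0$ and $g_0(y,z)=(\mu y+\mu^{-1}\be^2z,\mu^{-1}z)$.
\item For $f=y^3+x^2z$, we get $g_0(y,z)=(\mu y,\mu^3z+\mu\be^2y)$.
\end{enumerate}

\Case{$(l,m)=(0,x)$}
We take $f=f_3+xf_2$ with $f_2'=1$. The surface is normal if and only if $f_2$ does not vanish at a multiple root of $f_3$. Since (II) adds $\partial f_3$ to $f_2$, we obtain the equations 3l--3n. The group $G$ is the connected stabilizer in $\PGL_3$ of the lines spanned by $x^2$ and by $f\bmod x^2$. With $\tilde f_3=f_3+\ell f_2$, the conditions on (I), (II), (III) are
\[
g_0\tilde f_3=\det(g_0)f_3,\qquad g_0(f_2+\partial\tilde f_3)=\det(g_0)f_2.
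\]

In case 3l, these equations determine $g_0,\be,\ga$ uniquely for every $\ell$, since $f_3$ has distinct roots. So $G$ has order $4$ and a two-dimensional Lie algebra. This algebra contains $A=y\partial_x+z\partial_y+x\partial_z$, because $Af=x^2y$. It is spanned by $A$ and $A^2$, and $A^4=A$. Hence $G=\mu_2^2$.

In case 3m, $z$ is a simple factor of $\tilde f_3$, so $g_0(y,z)=(\mu y+\nu z,\ka z)$. The quotient $\tilde f_3/z$ must be even, so $\ell=\theta(y+z)$. The second equation gives $\ga=0$ and $\ka=\mu+\nu$. The first then gives $\mu=1+\theta$ and $\theta=\nu^2$. So $\be$ is free and $\nu^4=0$. The subgroup $\be=0$ is isomorphic to $\mu_4$ by means of $\ka=1+\nu+\nu^2$.

In case 3n, $\tilde f_3$ must be a cube, which forces $\ell=0$. Then $g_0(y,z)=(y,z+\nu y)$ and $\be=\nu+\nu^2$, with $\nu$ and $\ga$ free.

\subsection{Degree 4}

Let $X=V(q_1,q_2)$, and let $V$ be the space of linear forms. Quadrics modulo even forms are identified with $\Lambda^2V$. The classes $b_1,b_2$ of $q_1,q_2$ are independent, since $X$ is reduced, and $G$ preserves the pencil they span.

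By \cite{Sc}, in any characteristic, a pair of alternating forms over $k$ is an orthogonal sum of Kronecker blocks $(\sum_{i<n}x_i\wedge y_i,\sum_{i<n}x_i\wedge y_{i+1})$ of dimension $2n+1$ and of blocks of dimension $2n$ given by a Jordan block of size $n$. In dimension $5$, the pencil is therefore one of
\begin{gather*}
\Pi_1=\langle x_0\wedge y_0+x_1\wedge y_1,\ x_0\wedge y_1+x_1\wedge y_2\rangle,\qquad\Pi_2=\langle u\wedge z+x\wedge y,\ u\wedge v\rangle,\\
\Pi_3=\langle u\wedge v,\ x\wedge y\rangle,\qquad\Pi_4=\langle u\wedge v,\ u\wedge y+v\wedge x\rangle,\qquad\langle u\wedge v,\ u\wedge x\rangle.
\end{gather*}
The last one does not occur, since $X$ would be singular along $u=0$.

\Case{$\Pi_1$}
Write $q_1=x_0y_0+x_1y_1+m_1^2$ and $q_2=x_0y_1+x_1y_2+m_2^2$. The substitution $y_i\mapsto y_i+h_ix_0+h_{i+1}x_1$ changes the four coefficients of $x_0^2,x_1^2$ by an additive \'etale function of $(h_0,\dots,h_3)$. So we may assume that $m_1,m_2$ involve only the $y_i$. They are not both zero, as $X$ contains no plane. The maximal minors of
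\[
\begin{pmatrix}y_0&y_1&m_1^2\\y_1&y_2&m_2^2\end{pmatrix}
\]
define the divisor $Z$ of the quintic $tm_1^2+sm_2^2$ on the conic $(s^2,st,t^2)$. By Cramer's rule, $X$ is the image of $\PP^2$ under the cubics through $Z$.

For any divisor $Z$ of degree $5$ on a smooth conic, no line meets $Z$ in length $3$. So its blow-up is an RDP del Pezzo surface, and the cubics through $Z$ embed it anticanonically. Thus $X$ is this blow-up. The conic through $Z$ is unique, so $G=S(Z)$ by Lemma \ref{Lblow}. This group is non-trivial if and only if $Z$ has just one point of odd multiplicity. This is case 4a.

\Case{$\Pi_2$}
Write $q_1=uz+xy+n^2$ and $q_2=uv+m^2$. The divided square of $\la b_1+\mu b_2$ is $\la\,u\wedge(\la z+\mu v)\wedge x\wedge y$. Its zero scheme is the reduced point $b_2$, and its values determine $\langle u,x,y\rangle$. Hence $G$ preserves $\langle u,v\rangle$ and $\langle u,x,y\rangle$. Normalizing $u\mapsto u$, the substitutions that preserve $\Pi_2$ are
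\begin{equation}\label{sub}
\begin{gathered}
v\mapsto\tau v+v_0u,\qquad x\mapsto\mu x+\ep y+\ga u,\qquad y\mapsto\nu x+\ka y+\de u,\\
z\mapsto\rho z+\sigma v+(\mu\de+\nu\ga)x+(\ka\ga+\ep\de)y+z_0u,\qquad\text{where }\rho=\mu\ka+\ep\nu.
\end{gathered}
\end{equation}
They send $uz+xy$ to $\rho(uz+xy)+\sigma uv+\mu\nu x^2+\ep\ka y^2+(z_0+\ga\de)u^2$. Such a substitution lies in $G$ if and only if $q_2\mapsto\tau q_2$ and $q_1\mapsto\rho q_1+\sigma q_2$. Only the coefficients of squares have to be compared. As $q_2$ is irreducible, $m\notin\langle u,v\rangle$.

Suppose that $m$ involves $z$. By \eqref{sub}, we may take $m=z$ and $q_1=xy+P(u,v,z)$, where $P$ is not a square on the conic $uv=z^2$. For every such $P$, the singularities are isolated: $X$ meets the line $u=v=z=0$ in two points, and elsewhere it has local equations $xy=P(t)$. Preserving $q_2$ requires $\ga^2=\de^2=0$. The substitutions
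\[
(x,z)\mapsto(x+\ga u,z+\ga y),\qquad(y,z)\mapsto(y+\de u,z+\de x)
\]
give two subgroups $\al_2\subset G$, and composing with them reduces us to $\ga=\de=0$. The remaining elements scale $x$ and $y$, and act on the conic preserving $\dv P$. They form the group $\Gm\times S(\dv P)$. This is case 4b.

If $m$ does not involve $z$, we may take $q_2=uv+x^2+ev^2$ with $e\in\{0,1\}$. Preserving $q_2$ means
\begin{equation}\label{q2}
\tau=\mu^2,\qquad\ep^2=0,\qquad e(\mu^2+1)=0,\qquad v_0+ev_0^2=\ga^2.
\end{equation}
The singular points of $X$ are its points on the lines $u=v=x=0$ and $u=x=y=0$. So $X$ is normal if and only if it contains neither line. In particular, $n$ involves $z$ or $y$.

If $n$ involves $z$, we use $\ga,\sigma,\nu,z_0$ in turn to remove the terms $y^2,v^2,x^2,u^2$ from $q_1$, and scale to get $n=z$. Comparing the coefficients of $z^2,v^2,y^2,x^2,u^2$, we find that $G$ is given by \eqref{sub}, \eqref{q2} and
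\begin{equation}\label{G4c}
\rho=1,\qquad\sigma^2=e\sigma,\qquad\ep=\ka\ga^2,\qquad\mu\nu+(\mu\de+\nu\ga)^2=\sigma,\qquad z_0+z_0^2=\ga\de.
\end{equation}
So the independent parameters are $\mu,\ga,\de,\sigma$, subject to $e(\mu^2+1)=\ga^4=\sigma^2+e\sigma=0$. This is case 4c.

If $n$ does not involve $z$, we use $\ka,\nu,z_0$ to get $n^2=y^2+cv^2$. For $e=1$, we remove $c$ by means of $\sigma$. For $e=0$, normality gives $c\ne0$, and we scale to $c=1$. In both cases, the coefficient of $u^2$ determines $z_0$, and those of $x^2,y^2,v^2$ give
\[
\sigma=\mu\nu+\nu^2,\qquad\rho=\ep\ka+\ka^2,\qquad c(\mu^4+\rho)=e\sigma.
\]
For $e=1$, we get $\sigma=\nu=0$ and $\ka=\mu+\ep$, with $\ga,\de$ free. Modulo $u$, the forms $x+y$ and $y$ are scaled by $(\mu,\ka)\in\mu_2^2$. This is case 4d. For $e=0$, we have $\mu^2\ka^2=\rho^2=\ka^4$ and $\rho=\mu^4$. Hence $\mu^4=\rho=1$, $\ep=\mu+\mu^3$ and $\ka=\mu^{-1}(1+\ep\nu)$, with $\ga,\de,\nu$ free. This is case 4e.

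\Case{$\Pi_3$ and $\Pi_4$}
The fifth variable $w$ occurs only as $w^2$, and it does occur, since $X$ is not a cone. So $X$ is given by $q=0$ and $w^2=f$, with quadrics $q,f$ in $u,v,x,y$. Its singular points lie over the points of $Q=V(q)$ on the line $u=v=0$ and, for $\Pi_3$, on the line $x=y=0$. So $X$ is normal if and only if $Q$ contains none of these lines.

The quadric $f$ matters only modulo $q$, squares and scalars. For $\Pi_3$, changing bases of $\langle u,v\rangle$ and $\langle x,y\rangle$, and possibly exchanging them, gives $q=uv+xy$ or $q=uv+x^2$. For $\Pi_4$, we may take $q=uy+vx+m^2$ or $q=uv+m^2$, where $m\notin\langle u,v\rangle$. The pencil $\Pi_4$ is preserved by $\SL_2$, acting dually on $(u,v)$ and $(y,x)$, and by $(y,x)\mapsto(y+au+bv,x+bu+cv)$. With these we arrange $m=x$. This gives the equations 4f--4i.

The kernel of $G\to\Aut_Q$ is $N_4$, whose Lie algebra has dimension $5$. A vector field on $Q$ lifts to $X$ if and only if it is annihilated by $df$. By Lemma \ref{Linsep}, these fields form a line, so $h^0=6$. The image of $G$ is the connected stabilizer in $\PGL_4$ of $Q$ and of the pencil.

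For $\Pi_3$, the Pfaffian has simple roots, so the image preserves $\langle u,v\rangle$ and $\langle x,y\rangle$. In case 4f, it is the diagonal torus of $\Aut_Q$. In case 4g, it consists of the maps $(u,v,x,y)\mapsto(u,\mu^2v,\mu x+\ep y,\nu x+\ka y)$ with $\ep^2=0$.

In case 4h, identify $Q$ with $\PP^1\times\PP^1$ by $(u,x,x+v,y)=(s_0t_0,s_1t_0,s_0t_1,s_1t_1)$. Then $f=s_0s_1t_0^2+t_0t_1s_0^2$. Modulo even forms, a pair $(g_1,g_2)$ sends $f$ to
\[
\det(g_1)s_0s_1(g_2t_0)^2+\det(g_2)t_0t_1(g_1s_0)^2.
\]
This is a multiple of $f$ if and only if $g_1s_0^2=\la_1s_0^2$ and $g_2t_0^2=\la_2t_0^2$, with $\det(g_1)/\la_1=\det(g_2)/\la_2$. So the image is $S(2)\times_{\Gm}S(2)$.

In case 4i, the image preserves $\langle u,v\rangle$. Preserving $\Pi_4$ gives the shape of the following substitutions, and preserving $Q$ gives the equations:
\begin{equation}\label{G4i}
H_4:\quad\begin{gathered}
u\mapsto u+\ep v,\qquad x\mapsto\la(x+\ep y)+x_1u+x_2v,\\
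v\mapsto\ga u+\de v,\qquad y\mapsto\la(\ga x+\de y)+y_1u+y_2v,\\
\ep^2=0,\qquad\la^2=\de+\ep\ga,\qquad x_1^2=\ga,\qquad x_2^2=\ep\de.
\end{gathered}
\end{equation}

\subsection{Degree at least 5}

The smooth del Pezzo surface of degree $5$ has no vector fields. Every other weak del Pezzo surface of degree at least $5$ is $\PP^1\times\PP^1$, $\mathbb F_2$, or a blow-up of $\PP^2$ whose centers depend on at most $7$ parameters. So it has vector fields and appears in \cite[Tables 1 and 2]{MS1}. By those tables, it is determined by its degree, its $(-2)$-curves and its number of lines. If $X$ has only singularities of types $A_2$ and $A_4$, then $\Aut_X=\Aut_{\widetilde X}$ by \cite[Theorem 1.1]{MS2}. This gives the last row of Table \ref{T5}.

Blowing up a curvilinear scheme of length $n$ supported at a smooth point creates a point of type $A_{n-1}$. So the constructions in Table \ref{T5} yield the remaining ten surfaces. We compute $G$ by Lemma \ref{Lblow}.

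\Case{of the quadric cone}
Let the cone be $uv=x^2$ in $\PP^3$, and let $Z$ be a divisor of degree $n\le3$ on its section by the plane $y=0$. The substitutions $y\mapsto y+\ell(u,v,x)$, with $\ell$ vanishing on $Z$, form a subgroup $\Ga^{3-n}\subset G$. It acts simply transitively on the planes that contain $Z$ and miss the vertex.

An automorphism of the cone preserves $u\wedge v$ up to a scalar. If it also preserves the plane $y=0$, it is the product of an automorphism of the conic and a map $(x,y)\mapsto(x+\ep y,\la y)$ with $\ep^2=0$, and these two commute. Hence $G=\Ga^{3-n}\cdot(L\times S(Z))$.

\Case{$6C$}
A pair $(g_1,g_2)$ preserves $Z$ if and only if both $g_i$ preserve the double point on $\PP^1$ and induce the same automorphism of it. The automorphism scheme of the double point is $L$.

\Case{$6F$}
An infinitesimal automorphism moves the point $xy=z^3$ of type $A_2$ to a singular section $(0,0,\ep)$ with $\ep^2=0$. The tangent cone along this section is $xy+\ep z^2$. Its half-discriminant must vanish, so $\ep=0$. Thus $G$ acts on the blow-up of this point.

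That surface is the blow-up of $\mathbb F_2$ in a subscheme of length $2$ of a fiber, disjoint from the negative section. Choose affine coordinates $(t,y)$ in which this subscheme is given by $t^{-1}=(y/t^2)^2=0$. Then
\begin{equation}\label{G6}
G=\{(t,y)\mapsto(at+b,\ cy+\ep t^2+et+f)\ :\ \ep^2=0\}.
\end{equation}

\Case{$5E$}
The embedding of $Z=\operatorname{Spec}B$, where $B=k[t]/(t^4)$, is given by $W=\langle1,t,t^2\rangle$. The stabilizer of $Z$ in $\PGL_3$ consists of pairs of an automorphism $g$ of $B$ and a unit $\eta$ of $B$, up to scalars, with $\eta\,g(W)=W$. Now $W$ is the kernel of a generator of the free $B$-module $\operatorname{Hom}_k(B,k)$. So for every $g$, over any $R$, such an $\eta$ exists and is unique up to scalars. Hence $G=\Aut_Z$.

\medskip
This completes the proof of the Main Theorem.\qed

\end{document}
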